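# Dispersive shock waves of the Adlam–Allen model beyond DSW fitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Riemann problem of the Adlam–Allen (AA) cold-plasma model at the level of the full Whitham modulation equations. We prove that these equations are strictly hyperbolic at all amplitudes and have a self-similar dispersive shock wave (DSW) for every size of the jump. The DSW-fitting method, used previously for this model, assumes that such a solution exists and predicts its edges. We show that both fitted edge speeds are correct through second order in the jump and incorrect at third order, and that the fitted jump condition fails at fifth order. All three corrections are given explicitly.

## 1 Introduction

In a dispersive medium, a compressive jump evolves into an expanding wavetrain with linear waves at one edge and solitary waves at the other. Gurevich and Pitaevskii [1] described this structure as a centered simple wave of the Whitham modulation equations [2]. For integrable models, the simple wave is found by means of Riemann invariants. For other models, one usually turns to DSW fitting [3, 4]. This combines the jump condition of Gurevich and Meshcherkin [5] with two ordinary differential equations built from the linear dispersion relation.

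A basic example from plasma physics is the model of Adlam and Allen [6, 7] for hydromagnetic waves in a cold plasma. In terms of the inverse density $R$, the velocity $v$ and the magnetic field $B$, it reads

$$R_t=v_x,\qquad v_t+\tfrac12(B^2)_x=0,\qquad B_{xx}=RB-1. \tag{1.1}$$

Its Riemann problem was recently studied by Yang, Calabrese, Koukouloyannis and Kevrekidis [8], whose variables are $u=R-1$ and $w=B-1$. They set up the averaged Lagrangian but left the modulation system unsolved. They obtained the DSW edges by fitting and found good agreement with simulations.

Benzoni-Gavage, Mietka and Rodrigues [9] stressed that fitting lacks a justification in the absence of Riemann invariants. For the Serre–Green–Naghdi equations, hyperbolicity was studied in [10], and Congy et al. [11] showed that fitting reproduces the invariant of the solitary-wave limit only to second order. That analysis does not follow the simple wave through the interior of the shock. For a regularized Boussinesq equation, hyperbolicity and genuine nonlinearity were examined in [12], analytically in the two limits and numerically in between. We know of no earlier existence proof for the Gurevich–Pitaevskii wave of a Whitham system without Riemann invariants.

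Here we construct this wave for the AA model. Let $(B_\pm,v_\pm)$ be the states ahead of ($+$) and behind ($-$) a right-moving DSW, and let $s_\pm$ be its edge speeds. By scaling and Galilean invariance we take $(B_+,v_+)=(1,0)$, and we write $B_-=J=1+\Delta$.

**Theorem.**

(i) *The AA–Whitham system (3.1) is strictly hyperbolic at every periodic wave of Section 2. Its third characteristic family is genuinely nonlinear.*

(ii) *For each $\mathcal M>1$ there is exactly one right-moving DSW with $s_+=\mathcal M$. Its jump $J$ is continuous in $\mathcal M$ and takes every value in $(1,\infty)$. Moreover,*

$$J<s_+<\frac{2}{\sqrt3}J,\qquad \frac{J^2-1}{2s_+}<v_-<(J-1)\sqrt{\frac{J+1}{2J}}. \tag{1.2}$$

*The inverse density is positive throughout the DSW, including its leading solitary wave, if and only if $\mathcal M<2$.*

(iii) *For small $\Delta>0$ the jump determines the DSW uniquely, and*

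$$\begin{aligned}
s_+&=1+\Delta+\tfrac1{12}\Delta^2-\left(\tfrac1{24}+\tfrac13I_+\right)\Delta^3+O(\Delta^4),\\
s_-&=1-\tfrac32\Delta+\tfrac{17}8\Delta^2-\left(\tfrac{43}{16}+I_-\right)\Delta^3+O(\Delta^4),\\
v_-&=2(\sqrt J-1)+\left(\tfrac7{180}+\tfrac16I_0\right)\Delta^5+O(\Delta^6).
\end{aligned}\tag{1.3}$$

*With $K(m)$ and $E(m)$ the complete elliptic integrals, the constants are*

$$\begin{aligned}
I_+&=\int_0^1\frac{m^2(1-m)E\,dm}{(1+m)E-(1-m)K}\in\left(\tfrac1{12},\tfrac19\right),\\
I_-&=\int_0^1\frac{m(1-m)^2(K-E)\,dm}{(2-m)E-2(1-m)K}\in\left(\tfrac13,\tfrac{11}{15}\right),\\
I_0&=\int_0^1\frac{m^2(1-m)^2(1-2m)K\,dm}{E-(1-m)K}\in\left(-\tfrac1{16},\tfrac1{16}\right).
\end{aligned}$$

DSW fitting gives (1.3) with $I_+$ replaced by $-1/18$, with $I_-$ replaced by $1/18$, and with no $\Delta^5$ term. Hence none of its three relations is exact.

These statements concern the modulation equations. As in [8], the passage from (1.1) to those equations is the formal averaging procedure of Whitham.

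Section 2 parametrizes the traveling waves, and Section 3 derives and analyzes the modulation equations. The DSW is constructed in Section 4 and expanded for weak jumps in Section 5. Section 6 compares it with DSW fitting, Section 7 treats general Riemann data, and Section 8 concludes.

## 2 Traveling wave solutions

### 2.1 Periodic waves

For a wave depending on $x-ct$, with $c>0$, the quantities $v+cR$ and $P=c^2R+B^2/2$ are constant. The last equation of (1.1) then integrates to

$$\tfrac12B'^2+B+\frac{(P-B^2/2)^2}{2c^2}=\mathcal E. \tag{2.1}$$

Thus $-4c^2B'^2$ is a monic quartic in $B$ with no cubic term. As in [8], we consider four real roots $B_1<B_2<B_3<B_4$ and oscillations in $[B_3,B_4]$. We use the substitution familiar from modified KdV theory [13],

$$B_1=-p_1-p_2-p_3,\quad B_2=p_1+p_2-p_3,\quad B_3=p_1-p_2+p_3,\quad B_4=-p_1+p_2+p_3.$$

Comparing coefficients gives $c^2=p_1p_2p_3$, so that $0<p_1<p_2<p_3$. With $\lambda_i=p_i^2$ it also gives

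$$f(\lambda):=\prod_i(\lambda-\lambda_i)=\lambda^3-2P\lambda^2+2c^2\mathcal E\lambda-c^4 .$$

The elliptic parameter and the wavelength are

$$m=\frac{\lambda_2-\lambda_1}{\lambda_3-\lambda_1},\qquad L=2c\tau,\qquad \tau=\int_{\lambda_1}^{\lambda_2}\frac{d\lambda}{\sqrt f}=\frac{2K(m)}{\sqrt{\lambda_3-\lambda_1}}.$$

Let $\langle\cdot\rangle$ denote the average over $[\lambda_1,\lambda_2]$ with weight $1/\sqrt f$. We set

$$\mu=\langle\lambda\rangle=\lambda_3-(\lambda_3-\lambda_1)\frac EK,\qquad \ell_i=\lambda_i-\mu,\qquad D_i=f'(\lambda_i),\qquad V=\langle(\lambda-\mu)^2\rangle .$$

Since $\langle f'\rangle=0$, we have $3V=-(\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3)$.

The action $\Theta=\oint B'\,dB$ is given by

$$\Theta=\frac{2\mathcal I}{c},\qquad \mathcal I=\int_{\lambda_1}^{\lambda_2}\frac{\sqrt f}{\lambda}\,d\lambda. \tag{2.2}$$

Indeed, at fixed $P$ and $c$, both sides have $\mathcal E$-derivative $L$, and both vanish when $\mathcal E$ is lowered until $\lambda_1=\lambda_2$. The mean of $R$ is therefore $\beta=-\Theta_P/L=\mu/c^2$.

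Finally, $R>0$ on the wave precisely when $B_4^2<2P$, that is,

$$p_1/p_2+p_1/p_3>1. \tag{2.3}$$

### 2.2 Linear and solitary waves

At $m=0$ we obtain a linear wave on the background $B=p_3$. Its group velocity is $c\lambda_1/\lambda_3=B^{3/2}(p_1/p_3)^3$.

At $m=1$ we obtain a solitary wave on the background $B=p_1$. Its speed is $c=B^{3/2}p_3/p_1$ and its amplitude is $2(p_3-p_1)$.

In both limits $\beta=1/B$ and $P-\mu=B^2/2$.

## 3 Whitham modulation equations

### 3.1 Derivation

With $R=\rho_x$ and $v=\rho_t$, the Lagrangian density used in [8] is $\frac12\rho_t^2+\frac12B_x^2+\frac12\rho_xB^2-B$, up to a null Lagrangian. Let $k=1/L$, $\omega=ck$, and let $\gamma$ be the mean of $v$. The averaged density is

$$\mathcal L=\tfrac12\gamma^2-\tfrac12c^2\beta^2+P\beta-\mathcal E+k\Theta .$$

The wave action is $\mathcal L_\omega=\Theta_c-c\beta^2/k$, and its flux is $c\mathcal L_\omega-\Theta$. From (2.2) and $\langle f'\rangle=0$ we find $\Theta_c=\Theta/c+2\tau\langle\lambda^2\rangle/c^2$. The Euler–Lagrange equations and the two consistency conditions thus read

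$$\begin{gathered}
\beta_t-\gamma_x=0,\qquad \gamma_t+(P-\mu)_x=0,\\
\Big(\frac1{c\tau}\Big)_t+\Big(\frac1\tau\Big)_x=0,\qquad \Big(\frac{\mathcal I+\tau V}{c^2}\Big)_t+\Big(\frac{\tau V}{c}\Big)_x=0 .
\end{gathered}\tag{3.1}$$

To differentiate the integrals, write them over a contour around $[\lambda_1,\lambda_2]$. Integrating the differential of $\sqrt f/(\lambda-\lambda_i)$ gives $D_i\langle(\lambda-\lambda_i)^{-1}\rangle=-\ell_i$. With $\partial_i=\partial/\partial\lambda_i$ and $\{i,j,k\}=\{1,2,3\}$, it follows that

$$\partial_i\ln\tau=-\frac{\ell_i}{2D_i},\quad \partial_i\mu=\frac12-\frac{\ell_i^2}{2D_i},\quad \partial_i(\tau V)=\tau\ell_i\,\partial_i\mu,\quad \partial_i\frac{\mathcal I}{c^2}=-\frac{\tau(V+\ell_j\ell_k)}{2c^2\lambda_i}. \tag{3.2}$$

Along a characteristic direction of speed $s$, each law in (3.1) gives $d(\text{flux})=s\,d(\text{density})$. The first one is $d\gamma=-s\,d\beta$. For the other three we introduce

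$$\xi=\frac{s}{c-s},\quad \theta=\frac{\xi}{1+2\xi},\quad \eta_i=d\ln\lambda_i,\quad S=\sum\eta_i,\quad T=\sum\ell_i\eta_i,$$

together with $N_i=2\lambda_i\ell_i+\xi D_i$ and $Z_i=N_i\eta_i/D_i$. Note that $d\ln c=S/4$.

The third law becomes $d\ln\tau=\xi S/4$, which is $\sum Z_i=0$.

The second law is $d(P-\mu)=-s^2d\beta$. By (3.2), $4\,d(P-\mu)=\sum\ell_iZ_i-\xi T$ and $c^2d\beta=T/2-d(P-\mu)$. Hence $\sum\ell_iZ_i=\theta T$, and

$$c^2\,d\beta=\frac{(1+\xi)^2}{2(1+2\xi)}\,T. \tag{3.3}$$

The fourth law becomes

$$\frac2\tau\,d(\tau V)=\tfrac12VS-\xi\sum\left(\tfrac32V+\ell_j\ell_k\right)\eta_i .$$

Since $D_i-\ell_i^2=3V+2\ell_j\ell_k$, its left side equals $\sum(\frac32V+\ell_j\ell_k)(Z_i-\xi\eta_i)$. Hence $\sum\ell_j\ell_kZ_i=VS/2$.

These three linear conditions have the unique solution $Z_i=(VS/2+\theta T\ell_i)/D_i$. The characteristic problem is therefore the symmetric system

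$$\mathbf A(\xi)\eta=0,\qquad \mathbf A=\operatorname{diag}(N_i)-\tfrac12V\,\mathbf 1\mathbf 1^{\mathsf T}-\theta\,\ell\ell^{\mathsf T}. \tag{3.4}$$

In this reduction the three laws were divided by $c-s$, $c^2-s^2$ and $c-s$. The characteristic determinant of (3.1) is thus a nonzero multiple of $(c-s)^4q(\xi)$, where

$$q(\xi)=(1+2\xi)\det\mathbf A(\xi).$$

This is a quartic polynomial with leading coefficient $2D_1D_2D_3<0$.

### 3.2 Hyperbolicity

By homogeneity we may take $(\lambda_1,\lambda_2,\lambda_3)=(z,z+m,z+1)$ with $z>0$. We write

$$n=1-m,\qquad \kappa=\sqrt n,\qquad \epsilon=\frac1{1+z},\qquad \ell=(-a,b,e).$$

Then $e=E/K$, $a=1-e$, $b=m-a=e-n$ and $D=(m,-mn,n)$.

The weight $1/\sqrt f$ favors the upper half of $[\lambda_1,\lambda_2]$, so $0<b<a$. Jensen's inequality applied to $n\langle(\lambda_3-\lambda)^{-1}\rangle=e$ gives $e>\kappa$, or equivalently $e(a-b)<ab$. Since $3V=ab+e(a-b)$, we obtain

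$$\begin{gathered}
m>(1+\kappa)a,\qquad b>\kappa(1-\kappa)>\kappa a,\qquad \tfrac13ab<V<\tfrac23ab,\\
b-an=3(ab-V)>ab,\qquad mn+b^2<2b .
\end{gathered}\tag{3.5}$$

The last inequality holds because $2b-b^2-mn$ increases with $b$ and equals $2\kappa(1-\kappa)^2$ at $b=\kappa(1-\kappa)$.

It is convenient to replace $\xi$ by $\delta=N_2=2(z+m)b-mn\xi$. Then

$$nN_1=2z(b-an)+2mb-\delta,\qquad mN_3=2(1+z)me+2(z+m)b-\delta. \tag{3.6}$$

**Lemma.** *We have $q>0$ at $\delta=\frac34mb$, and $q$ has a root with $0<\delta<\frac34mb$. At this root, (3.4) has a solution with $\eta_2=1$ and*

$$\begin{gathered}
|\eta_1|\le\tfrac38\epsilon\kappa,\qquad 0<\eta_3\le\tfrac14\epsilon m,\qquad a|\eta_1|\le\tfrac35\epsilon\kappa b,\qquad e\eta_3\le\tfrac38\epsilon b,\\
\tfrac58\le S\le\tfrac75,\qquad 0<\theta T<\tfrac34b .
\end{gathered}\tag{3.7}$$

*The functions $\eta_1/\epsilon$, $\eta_3/\epsilon$ and all their $\epsilon$-derivatives extend continuously to $(m,\epsilon)\in[0,1]\times[0,1)$.*

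*Proof.* Fix $\delta\in[0,\frac34mb]$. Then $0<\xi\le(1+z)/n$, so $1/\theta\ge2+\epsilon\kappa^2$. By (3.5) and (3.6),

$$nN_1\ge\tfrac14ab\,(8z+5+5\kappa),\qquad N_3\ge\frac{2e+b}{\epsilon}\ge\frac{3b}{m\epsilon}.$$

Put $U=VS/(2ab)$ and $W=\theta T/b$. The first and third rows of (3.4) are equivalent to the fixed-point problem

$$\eta_1=\frac{ab(U-W)}{N_1},\quad \eta_3=\frac{b(aU+eW)}{N_3},\quad U=\frac{V(1+\eta_1+\eta_3)}{2ab},\quad W=\theta\,\frac{b-a\eta_1+e\eta_3}{b}. \tag{3.8}$$

Start from $(U,W)\in[0,\frac34]^2$. Then

$$|\eta_1|\le\frac{3n}{8z+5+5\kappa}\le\epsilon\min\left(\tfrac38\kappa,\tfrac35n\right),\qquad 0\le\eta_3\le\frac{3b}{4N_3}.$$

These give the upper bounds in the first line of (3.7). They also give the bounds on $S$, because $\frac38\kappa+\frac14m<\frac25$. The new value of $U$ therefore lies in $(0,\frac12)$. The new value of $W$ is positive and at most

$$\frac{1+\epsilon\left(\frac38+\frac35\kappa\right)}{2+\epsilon\kappa^2}<\frac34,$$

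since $\frac38+\frac35\kappa-\frac34\kappa^2\le\frac38+\frac3{25}<\frac12$.

Thus (3.8) defines an affine map of the square into its interior. Its linear part has spectral radius less than one, and it has a unique fixed point. The same spectral radius belongs to $\operatorname{diag}(N_1,N_3)^{-1}\mathbf C$, where $\mathbf C\ge0$ is the $\{1,3\}$ block of $\frac12V\mathbf 1\mathbf 1^{\mathsf T}+\theta\ell\ell^{\mathsf T}$. Hence the $\{1,3\}$ block of $\mathbf A$ is positive definite.

The Schur complement of this block is

$$\Phi(\delta)=\delta-b(aU+bW).$$

It is negative at $\delta=0$ and positive at $\delta=\frac34mb$. This proves the assertions about $q$, and (3.7).

For the last assertion, let $F=\eta^{\mathsf T}\mathbf A\eta$, with partial derivatives taken at fixed $\eta$. By (3.7),

$$mn\,\Phi'(\delta)=-F_\xi=mn-m\eta_1^2-n\eta_3^2+\frac{T^2}{(1+2\xi)^2}\ge\tfrac34mn. \tag{3.9}$$

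In terms of $U$, $W$, $\delta/(mb)$ and $\epsilon$, the equations (3.8) and $\Phi/(mb)=0$ are rational. Their coefficients are built from

$$m,\quad a/m,\quad b/m,\quad V/(ab),\quad an/b,\quad me/b,\quad mn/b,$$

all of which extend continuously to $0\le m\le1$. On $[0,1]\times[0,1)$ the denominators remain positive, the square is still mapped into its interior, and $\Phi'\ge\frac34$. The implicit function theorem therefore applies up to the boundary. $\square$

We next evaluate $\mathbf A$ at $\xi=0$ and $\xi=-1$. In both cases $A_{11}<0$ and $A_{23}<0$. The row sums of the $\{2,3\}$ block are

$$\begin{aligned}
\xi=0:&\qquad 2(z+m)b-V,&&2(1+z)e-V,\\
\xi=-1:&\qquad 2zb+2ab+an-V,&&2ze+ae+ab-V .
\end{aligned}$$

All four are positive by (3.5). The block is thus positive definite, and $\det\mathbf A<0$ in both cases.

It follows that $q(-1)>0$ and $q(0)<0$. The Lemma gives $q>0$ at a positive value of $\xi$, while $q<0$ for large $|\xi|$. So $q$ has four simple real roots. Since $q(-1)\ne0$, the system (3.1) can be solved for its time derivatives, and it is strictly hyperbolic with speeds

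$$s_1<0<s_2<s_3<c<s_4 .$$

The root found in the Lemma is the largest one, and it corresponds to $s_3$.

### 3.3 Genuine nonlinearity

For KdV, genuine nonlinearity was proved by Levermore [14] using Riemann invariants. Here we use the bounds (3.7) instead.

Let a dot denote differentiation along the third family, normalized by $\dot\lambda_i=\lambda_i\eta_i$. Then

$$\dot m=z(1-n\eta_1)+m\big(1-(1+z)\eta_3\big)\ge\tfrac58z+\tfrac34m,\qquad \dot z=z(1+z)(\eta_1-\eta_3). \tag{3.10}$$

If $\eta_1\le0$, then $-\dot z\le\frac25z$ and $\dot m\ge z$. If $\eta_1>0$, then $-\dot z\le\frac14z$. In both cases $-\dot z\le\frac25\dot m$.

The form $F$ vanishes and is stationary in $\eta$, so $-F_\xi\,\dot\xi=F_m\dot m+F_z\dot z$. By (3.7),

$$0<F_z=2(b-a\eta_1^2+e\eta_3^2)\le b\left(2+\tfrac3{16}m\right).$$

Put $Y=mn+b^2$. From (3.2), $da/dm=Y/(2mn)$ and $dV/dm=b(Y-V)/(2mn)$. Therefore

$$\begin{aligned}
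mnF_m={}&2bmn+(z+m)\big[n(a-b)+b(2m-b)\big]+(n-m)\delta\\
&+\eta_1^2\big[z(2b-Y)+2mb-\delta\big]-\eta_3^2\big[(1+z)Y+mn\xi\big]\\
&-\tfrac14b(Y-V)S^2-\theta T(2mn-YS).
\end{aligned}$$

We estimate the terms using (3.5), (3.7) and $b<m/2$.

- The first bracket is at least $\frac32mb$, and $(n-m)\delta\ge-\frac34m^2b$.
- The $\eta_1^2$ term is nonnegative.
- The last bracket is at most $4(1+z)b$, so the $\eta_3^2$ term is at least $-\frac14m^2b$.
- The last line is at least $-bmn\left[\frac14S^2+\frac34(2-S)\right]-\frac18m^2b$, and this bracket is below $\frac65$ for $\frac58\le S\le\frac75$.

Adding these gives $nF_m\ge b\left(\frac45n+\frac38m+\frac32z\right)$. Consequently,

$$n(F_m\dot m+F_z\dot z)\ge b\,\dot m\left(\tfrac3{10}m+\tfrac32z\right)>0 .$$

By (3.9), $\dot\xi>0$. Also $\dot c=cS/4>0$. Hence $s_3=c\xi/(1+\xi)$ satisfies $\dot s_3>0$, which completes the proof of (i).

## 4 Riemann problem and jump condition

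Following [1, 3], a right-moving DSW is a centered simple wave of (3.1) on $s_-<x/t<s_+$. At its edges it has finite limits with $0<\lambda_1<\lambda_3$. The limit at $s_-$ is a linear wave with group velocity $s_-$. The limit at $s_+$ is a solitary wave with speed $s_+$.

Such a wave must belong to the third family. The group velocity lies in $(0,c)$, which excludes $s_1$ and $s_4$. To exclude $s_2$, take $\xi=2z+1$ and let $m\to1$. Then $A_{11}\to1-\theta>0$, the entries $A_{12}$ and $A_{13}$ are $O(e)$, and the $\{2,3\}$ block is $e\left[2(1+z)\mathrm{Id}-\frac13\mathbf 1\mathbf 1^{\mathsf T}+o(1)\right]$. Thus $\mathbf A$ is positive definite. The root belonging to $s_2$ therefore stays below $2z+1$, and $s_2$ cannot tend to $c$.

A DSW is consequently a solution of

$$\frac{dz}{dm}=\frac{\dot z}{\dot m},\qquad \frac{d\ln\lambda_i}{dm}=\frac{\eta_i}{\dot m},\qquad d\gamma=-s_3\,d\beta, \tag{4.1}$$

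with the data $\lambda=(1,\mathcal M^2,\mathcal M^2)$ and $\gamma=0$ at $m=1$. In particular, $z(1)=z_+=1/(\mathcal M^2-1)$.

By the Lemma, $\dot z/\dot m$ is continuous on $[0,1]\times(0,\infty)$ and locally Lipschitz in $z$. From (3.7) and (3.10),

$$|dz/dm|<1,\qquad dz/dm\le z/(2m).$$

Integrating backward from $m=1$, the first inequality keeps $z$ bounded, and the second gives $z(m)\ge z_+\sqrt m$. Together they give $z(m')\ge z_+\sqrt m-m$ for $m'<m$, and this is positive for small $m$. The solution thus exists uniquely on all of $[0,1]$, with $z$ bounded away from zero. The $\lambda_i$ then have finite positive limits at $m=0$.

By Section 3.3, the equation $s_3=x/t$ can be solved for $m$. Moreover, $\xi=(2(z+m)b-\delta)/(mn)$ tends to $z$ as $m\to0$ and to infinity as $m\to1$. Hence $s_3$ tends to the group velocity $c\lambda_1/\lambda_3$ at one end and to $c$ at the other. This proves existence and uniqueness for each $\mathcal M$, and the solution depends continuously on $\mathcal M$.

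We now derive the bounds. Since $T>0$, (3.3) shows that $\beta$ increases across the wave from $1/J$ to $1$. In particular $J>1$. Next, (3.7) gives

$$0<\dot\lambda_3\le\tfrac14(\lambda_2-\lambda_1)<\tfrac14\dot\lambda_2 .$$

Across the wave, $\lambda_3$ goes from $J^2$ to $\mathcal M^2$, while $\lambda_2$ increases by less than $\mathcal M^2$. Therefore $0<\mathcal M^2-J^2<\mathcal M^2/4$, which is the first part of (1.2). It also shows that $J$ takes every value in $(1,\infty)$.

The two mean equations give the exact jump conditions

$$v_-=\int s_3\,d\beta,\qquad \tfrac12(J^2-1)=\int s_3^2\,d\beta .$$

The second part of (1.2) follows from $0<s_3<s_+$ and the Cauchy–Schwarz inequality.

Finally, the left side of (2.3) has derivative

$$-\tfrac12\Big[\frac{p_1}{p_2}(1-\eta_1)+\frac{p_1}{p_3}(\eta_3-\eta_1)\Big]<0,$$

because $|\eta_1|\le\frac38$. Its minimum is $2/\mathcal M$, attained at the leading edge. This completes the proof of (ii).

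## 5 Corrections to the KdV limit

### 5.1 Edge speeds

Written in terms of $\epsilon$, the first two equations of (4.1) are smooth up to $\epsilon=0$. Both $d\epsilon/dm$ and $d\ln\lambda_3/dm$ are $O(\epsilon^2)$. So $J(\mathcal M)$ is smooth up to $\mathcal M=1$, with slope one there. Since $J>1$ for $\mathcal M>1$ and $J\to\infty$ as $\mathcal M\to\infty$, a small jump determines $\mathcal M$ uniquely.

Let $h=(\lambda_3-\lambda_1)/\lambda_2=1/(z+m)$. Throughout a weak DSW we have $h=2\Delta+O(\Delta^2)$ and $\dot m=1/h+O(1)$. By the Lemma, all the remainders below are uniform in $m$.

Put $\nu_1=b-an=3(ab-V)$ and $\nu_3=b+em=3(V+be)$. The first and third rows of (3.4) read

$$\eta_1=\frac{n(VS/2-a\theta T)}{2\nu_1/h+2amn-\delta},\qquad \eta_3=\frac{m(VS/2+e\theta T)}{2\nu_3/h+2emn-\delta}.$$

At leading order $S=1$ and $\theta T=b/2$, so $\eta_1=-hn/12$ and $\eta_3=hm/12$. Substituting these back, and using $\theta=\frac12-hmn/(8b)+O(h^2)$, we get

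$$S=1+\frac{h(m-n)}{12}+O(h^2),\qquad \theta T=\frac{bS}2-\frac{hmn}{24}+O(bh^2).$$

The second row gives $2\delta=V+b^2$ to leading order, and

$$V+b^2=\left(m-\tfrac13\right)\nu_1+amn=\left(\tfrac13-n\right)\nu_3+emn .$$

With $Q_1=amn/\nu_1$ and $Q_3=emn/\nu_3$, it follows that

$$\begin{aligned}
\eta_1&=-\frac{hn}{12}\Big[1+\frac{5m-2}{12}h-Q_1h\Big]+O(h^3),\\
\eta_3&=\frac{hm}{12}\Big[1+\frac{2-5n}{12}h-Q_3h\Big]+O(h^3).
\end{aligned}$$

Now let $u_1=\ln(\lambda_2/\lambda_1)$, $u_3=\ln(\lambda_3/\lambda_2)$ and $\phi=u_1+u_3$. Then $hm=1-\exp(-u_1)$ and $hn=\exp(u_3)-1$. Along the wave, $\dot u_1=1-\eta_1$ and $\dot u_3=\eta_3-1$, so

$$\begin{aligned}
\frac{d\ln\lambda_1}{du_3}&=\frac{u_3}{12}\Big(1+\frac\phi3-\phi Q_1\Big)+O(\phi^3),\\
\frac{d\ln\lambda_3}{du_1}&=\frac{u_1}{12}\Big(1-\frac\phi3-\phi Q_3\Big)+O(\phi^3).
\end{aligned}$$

Let $\phi_\pm$ be the edge values of $\phi$. Across the wave, $u_3$ falls from $\phi_-$ to $0$ and $u_1$ rises from $0$ to $\phi_+$. The quantity $\phi$ is constant up to $O(\phi^2)$.

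We integrate, changing the variable to $m$ in the $Q_i$ terms. Since $J^2=\lambda_3|_{m=0}/\lambda_1|_{m=1}$, we obtain

$$\begin{aligned}
2\ln J&=\phi_-+\frac{\phi_-^2}{24}+\Big(\frac1{72}-\frac{I_-}{12}\Big)\phi_-^3+O(\phi_-^4),\\
2\ln J&=\phi_+-\frac{\phi_+^2}{24}+\Big(\frac1{72}+\frac{I_+}{12}\Big)\phi_+^3+O(\phi_+^4).
\end{aligned}\tag{5.1}$$

Here $I_-=\int_0^1nQ_1\,dm$ and $I_+=\int_0^1mQ_3\,dm$ are the constants of the Theorem. By Section 2.2, $s_+=\exp(\phi_+/2)$ and $s_-=J^{3/2}\exp(-3\phi_-/2)$. Inverting (5.1) gives the first two lines of (1.3).

To bound the constants, note from (3.5) that $ab<\nu_1<2ab$ and $2n<mn/b<\kappa+n$. Hence $n<Q_1<\kappa+n$. Also $b/e=1-n/e$ lies between $m/2$ and $m$, so $n/2<Q_3<2n/3$. Integration gives the stated intervals for $I_\pm$.

### 5.2 The velocity jump

Consider the quantity

$$\mathcal R=\gamma+c\beta-\frac{p_1p_2+p_1p_3+p_2p_3}{c}.$$

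At both edges it equals the dispersionless Riemann invariant $v-2\sqrt B$. In the Appendix we derive the exact identity

$$4c\,(1+2\xi+\Sigma)\,\dot{\mathcal R}=\frac4{3\Pi}\sum_i\eta_i\Big[g_iD_i-\ell_i\big(2p_i(g_i^2-6\hat D_i)+g_i(g_i^2-5\hat D_i)\big)\Big], \tag{5.2}$$

where

$$g_i=p_j+p_k-2p_i,\quad \hat D_i=(p_i-p_j)(p_i-p_k),\quad \Pi=\prod_{j<k}(p_j+p_k),\quad \Sigma=\sum_i\frac{(p_j+p_k)\ell_i}{\Pi}.$$

Here the $\lambda_i$ have their original scale, so $p_i=1+O(h)$ in a weak DSW. Each bracket in (5.2) is $O(h^3)$, and only the term $i=2$ contributes at leading order. To that order,

$$g_2=\tfrac12h(n-m),\quad D_2=4\hat D_2=-h^2mn,\quad \ell_2=hb,\quad \Pi=8,\quad 1+2\xi+\Sigma=\frac{4b}{hmn}.$$

Therefore

$$\frac{d\mathcal R}{dm}=-\frac{h^5}{192}\Big[\frac{m^2n^2(n-m)}{b}+mn(n-m)^2+6m^2n^2\Big]+O(h^6).$$

The three terms in the bracket integrate to $I_0$, $\frac1{30}$ and $\frac15$. With $h=2\Delta+O(\Delta^2)$, this is the last line of (1.3).

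Since $0<mn/b<2$ and $\int_0^{1/2}mn(n-m)\,dm=\frac1{32}$, we have $|I_0|<\frac1{16}$. In particular, the coefficient of $\Delta^5$ is positive. This completes the proof of (iii).

## 6 DSW fitting

The fitting relations of [8] consist of the jump condition $v_-=2(\sqrt J-1)$, the equation

$$\frac{dk}{dB}=\frac{\partial_B\omega_0}{B^{3/2}-\partial_k\omega_0},\qquad \omega_0=B^{3/2}k\alpha,\qquad \alpha=(1+Bk^2)^{-1/2},$$

and its conjugate under $k\to i\tilde k$. In this section $k$ is the angular wavenumber. In terms of $\alpha$, both equations become

$$\frac{d\ln B}{d\ln\alpha}=-\frac{2(1+\alpha+\alpha^2)}{(1+\alpha)(1+2\alpha)}.$$

The initial condition is $\alpha=1$ at the opposite edge. Integration gives

$$J=\mathcal F(\alpha_-),\quad s_-^{\rm fit}=J^{3/2}\alpha_-^3,\quad \frac1J=\mathcal F(s_+^{\rm fit}),\qquad \mathcal F(\alpha)=\frac{4(1+2\alpha)^3}{27\alpha^2(1+\alpha)^2}.$$

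We have $2\ln\mathcal F(\exp(-\phi/2))=\phi+\phi^2/24+\phi^3/108+O(\phi^4)$. The fitted edges thus obey (5.1) with both cubic coefficients replaced by $1/108$. It follows that

$$\begin{aligned}
s_+-s_+^{\rm fit}&=-\tfrac13\left(I_++\tfrac1{18}\right)\Delta^3+O(\Delta^4),\\
s_--s_-^{\rm fit}&=-\left(I_--\tfrac1{18}\right)\Delta^3+O(\Delta^4).
\end{aligned}$$

Both coefficients are strictly negative. For weak jumps, fitting therefore overestimates both edge speeds, and also the leading amplitude $2(s_+-1)$.

The high order of these errors is consistent with the agreement reported in [8]. Exactness through second order is also what the asymptotic integrability of first corrections to KdV [15] would suggest.

For strong jumps, fitting fails at leading order. It predicts $s_+/J\to32/27$, which exceeds the upper bound $2/\sqrt3$ in (1.2). It also predicts $v_-\sim2\sqrt J$, whereas (1.2) gives $v_->\frac{\sqrt3}4(J-1/J)$.

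This strong-jump comparison is a statement about (3.1) outside the physical range $R>0$. By (ii), that range contains every DSW with $J\le\sqrt3$ and no DSW with $J\ge2$.

## 7 Rarefaction waves and general Riemann data

Let the initial states be $(B_L,v_L)$ and $(B_R,v_R)$. A right-moving rarefaction wave connects the right state to any $(B,v)$ with $B<B_R$ and $v-2\sqrt B=v_R-2\sqrt{B_R}$, as in [8].

The DSWs of Section 4 extend these states to a continuous curve. By (1.2), it runs from $(0,v_R-2\sqrt{B_R})$ to $(\infty,+\infty)$. The reflection $(x,v)\to(-x,-v)$ gives the corresponding curve for left-moving waves, from $(0,v_L+2\sqrt{B_L})$ to $(\infty,-\infty)$.

The two curves cross whenever

$$v_R-v_L<2\left(\sqrt{B_L}+\sqrt{B_R}\right).$$

The two waves occupy $x>0$ and $x<0$ respectively, so they do not overlap. Every Riemann problem satisfying this inequality therefore has a self-similar modulation solution made of rarefaction waves and DSWs.

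The step data of [8] have $B_R=1$, $B_L=1+\Delta$ and equal values of $v-2\sqrt B$ on the two sides. By (1.3), for small $\Delta$ they are not resolved by a single DSW. The DSW is accompanied by a left-moving rarefaction wave, across which $B$ drops by

$$\tfrac12\left(\tfrac7{180}+\tfrac16I_0\right)\Delta^5+O(\Delta^6).$$

This drop is too small to affect the displayed terms of $s_\pm$ in (1.3), which thus apply to those data.

## 8 Conclusions and future directions

We have reduced the characteristic problem of the AA–Whitham system to a diagonal matrix perturbed by a term of rank two. This led to hyperbolicity at all amplitudes, to a DSW for every jump, and to the leading errors of DSW fitting.

Two questions remain open. First, the DSWs are classified by their leading speed, but we have shown that the jump is monotone in this speed only for weak shocks. Second, we have not proved that solutions of (1.1) converge to the modulation solution at large times.

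It would also be natural to look for a reduction like (3.4) in the Serre–Green–Naghdi and ion-acoustic systems, where DSW fitting is widely used.

## Appendix: Derivation of (5.2)

Let $\chi=T/(1+2\xi)$. From $d\gamma=-s\,d\beta$ and (3.3), the derivative of $\gamma+c\beta$ is $(\chi+\sum\lambda_i\eta_i)/(4c)$. Hence

$$4c\,\dot{\mathcal R}=\chi+\sum\hat D_i\eta_i. \tag{A.1}$$

The rows of (3.4) can be written as

$$(1+2\xi)D_i\eta_i=(D_i-4\lambda_i\ell_i)\eta_i+VS+\ell_i(T-\chi).$$

Multiply by $\varphi_i=\hat D_i/D_i=(p_j+p_k)/\Pi$ and sum over $i$. Then add $(1+2\xi)\chi=T$ and eliminate $\chi$ by (A.1). The result is $4c(1+2\xi+\Sigma)\dot{\mathcal R}=\sum H_i\eta_i$, where

$$H_i=(1+\Sigma)(\hat D_i+\ell_i)-4\lambda_i\ell_i\varphi_i+V\sum_j\varphi_j .$$

Fix $i$ and drop it from $p_i$, $g_i$, $\ell_i$, $D_i$, $\hat D_i$ and $\varphi_i$. Put $G=4p^2+2pg+\hat D$. Then

$$\begin{gathered}
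D=G\hat D,\qquad \Pi\varphi=2p+g,\qquad \Pi\sum_j\varphi_j=2(3p+g),\\
\tfrac12\Pi(1+\Sigma)=(p+g)G+(3p+g)\ell,\qquad V=-\ell^2-\tfrac23\ell\,(2pg+g^2-2\hat D)-\tfrac13D .
\end{gathered}$$

Substitute these into $\frac12\Pi H_i$. The $\ell^2$ terms cancel, and the terms free of $\ell$ add up to $\frac23gD$. The coefficient of $\ell$ is

$$-\tfrac43pg^2+8p\hat D-\tfrac23g^3+\tfrac{10}3g\hat D .$$

This is (5.2).
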